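# A direct proof that the quantum determinant generates the center of $\mathcal A_{q,p}(\widehat{\mathfrak{gl}}_N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Frappat, Issing and Ragoucy on the quantum determinant of $\mathcal A_{q,p}(\widehat{\mathfrak{gl}}_N)$. Centrality follows from one residue computation and Liouville's theorem. Generation of the center is reduced to the fact that a function of a matrix which is invariant under left multiplication by $SL_N$ is a function of the determinant. No quasi-Hopf twist and no result on quantum affine algebras is used.

## 1. Introduction

**Previous results.** Foda, Iohara, Jimbo, Kedem, Miwa and Yan defined the elliptic algebra for $N=2$ and proved that its quantum determinant is central [F1, F2]. For general $N$, Fan, Hou, Shi and Yang stated centrality in their normalization, referring to fusion without details [FHSY].

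The full theorem, including generation of the center, is due to Frappat, Issing and Ragoucy [FIR, Theorem 4.1]. Theirs is the only proof I know. The recent Liouville formula of Hu, Li and Zhang [HLZ] takes the determinant identity and centrality from [FIR].

**What is new.** Each of the three stages of the proof in [FIR] is replaced.

1. *The determinant identity.* [FIR] computes a characteristic polynomial and then makes several index calculations, one of them inductive. Here the argument takes one paragraph (Lemma 1).
2. *Centrality.* [FIR] evaluates a sum of $N!$ products of theta functions using the limits $q\to0$, $p\to0$ and $q\to1$. Here the sum is never expanded. It has only one pole modulo periods, and this determines it up to a constant (Lemma 2).
3. *The center.* [FIR] compares three presentations of $U_q(\widehat{\mathfrak{gl}}_N)$. It then quotes two substantial results: the description of the center of that algebra, and its isomorphism with the elliptic algebra via the twist of [JKOS]. Section 4 works directly with the defining relations. It is longer than the paragraph of [FIR] that quotes these results, but it replaces both of them by elementary arguments.

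The only properties of Belavin's matrix that we quote are the Yang–Baxter equation and unitarity.

Several of the devices are classical. They include fusion [KS], the antisymmetry argument for Manin matrices [CFR], and the Kronecker series for Belavin's matrix [P]. We also describe functionals on a current algebra by generating functions, as in [FS], and compute a center from leading terms, as in [MNO].

## 2. Definitions and statement

### The R-matrix

Fix $N\ge2$, $0<|q|<1$ and $c\in\mathbb C$. Let $V=\mathbb C^N$, with indices taken modulo $N$, and let $P$ be the flip of $V\otimes V$. Put $\omega=e^{2\pi i/N}$ and
$$\zeta=z^{2/N},\qquad x=\zeta^N=z^2,\qquad v=q^{2/N},\qquad t=p^{1/N},\qquad \gamma=q^{-2c/N}.$$
The shift $z\mapsto z/q$ becomes $\zeta\mapsto\zeta/v$. A star denotes the substitution $t\mapsto\gamma t$, that is, $p\mapsto pq^{-2c}$.

Let
$$\Theta_p(x)=(x;p)_\infty(p/x;p)_\infty(p;p)_\infty,\qquad \Phi_p(x,y)=\frac{(p;p)_\infty^3\,\Theta_p(xy)}{\Theta_p(x)\Theta_p(y)}.$$
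Belavin's matrix is
$$S(\zeta)=\sum_{a,i,j\in\mathbb Z/N}s_{ij}\;e_{a,a+i}\otimes e_{a+i+j,\,a+j},\qquad s_{ij}=\zeta^iv^jt^{ij}\,\Phi_{p^N}(p^jx,\,p^iq^2).\tag{1}$$
Kronecker's classical expansion of $\Phi$ gives, for $|t|<|\zeta|,|v|<1$,
$$s_{ij}=\Big(\sum_{n,m\ge0}-\sum_{n,m<0}\Big)\zeta^nv^mt^{nm}\qquad(n\equiv i,\ m\equiv j \bmod N).\tag{2}$$

**Quoted fact** [B, T, RT]. The matrix $\bar R=S/\Phi_p(x,q^2)$ satisfies
$$\bar R_{12}\bar R_{13}\bar R_{23}=\bar R_{23}\bar R_{13}\bar R_{12},\qquad \bar R_{12}\bar R_{21}=1,$$
where $\bar R_{ij}$ stands for $\bar R_{ij}(\zeta_i/\zeta_j)$.

Define $ge_a=\omega^ae_a$, $he_a=e_{a-1}$ and $Je_a=e_{-a}$. The following properties are read off from (1).

* **(S1)** $S$ commutes with $g\otimes g$ and $h\otimes h$. Moreover
$$S(\omega\zeta)=g_2S(\zeta)g_2^{-1},\qquad S(t\zeta)=v^{-1}h_2S(\zeta)h_2^{-1},\qquad S_{21}(\zeta)=J_1J_2S_{12}(\zeta)J_1J_2 .$$
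* **(S2)** The poles of $S$ in $\mathbb C^\times$ are simple and lie at $x\in p^{\mathbb Z}$. The residue at $\zeta=1$ is a multiple of $P$.
* **(S3)** $S(v)P=S(v)$, because $s_{ij}=s_{ji}$ at $\zeta=v$.

The matrix that defines the algebra is
$$\widehat R=q^{\frac1N-1}\frac{\varphi(x)}{\varphi(p/x)}\,\bar R,\qquad \varphi(x)=\frac{(q^2x;p,q^{2N})_\infty(q^{2N-2}x;p,q^{2N})_\infty}{(x;p,q^{2N})_\infty(q^{2N}x;p,q^{2N})_\infty}.$$
To compare with [FIR], note that their $S^b_{a,a'}$ is $-(p^N;p^N)_\infty^{-3}s_{b-a,a'-b}$, and collect their scalar factors. Their additional signs amount to conjugating each tensor factor by $\operatorname{diag}(\omega^{a/2})$. Conjugating $L$ by the same matrix removes the signs and leaves the quantum determinant unchanged.

We shall use the rescaled matrix
$$R(\zeta)=\frac{1-q^2x}{1-x}\,\frac{\varphi(px)}{\varphi(p/x)}\,\bar R(\zeta)=(1-q^2)\,\nu(x)\,S(\zeta).$$
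Taking logarithms of the infinite products gives
$$\log\nu(x)=\sum_{k\ge1}\frac{p^k}{k(1-p^k)}\,\frac{(1-q^{2k})^2}{q^{2k}(1-q^{2Nk})}\,(1-x^k)(q^{2Nk}+x^{-k}).\tag{3}$$
The ratio $\widehat R/R$ is an invertible power series in $x$ that does not depend on $t$. So $R$ and $\widehat R$ define the same algebra. The matrix $R$ satisfies the Yang–Baxter equation, and
$$R_{12}(\zeta)R_{21}(1/\zeta)\ \text{ is a nonzero scalar independent of }t.\tag{4}$$
The Taylor coefficients of $(1-x)R$ in $t$ are Laurent polynomials in $\zeta$.

### The algebra

The defining relations contain infinite sums, so a topology is needed. [FIR] leaves it implicit. We use the original conventions of [F1, §3] and [F2, §2.2], written for general $N$. The nome is a formal parameter, and the modes follow the principal gradation, as they do in [FIR, §§3.2–3.3].

Put $n_-=\max(-n,0)$ and $u_n(\zeta)=t^{n_-}\zeta^n$. Then $u_mu_n=u_{m+n}$ if $mn\ge0$. Otherwise $u_mu_n$ is a positive power of $t$ times $u_{m+n}$.

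Let $\mathfrak g_n$ be the span of the matrices $e_{a,a+n}$. Let $\mathcal U$ be the $t$-adic completion of the free $\mathbb C[[t]]$-algebra on symbols $\ell_{a,n}$, for $a\in\mathbb Z/N$ and $n\in\mathbb Z$. Set
$$L(\zeta)=\sum_{n\in\mathbb Z}X_n\,u_n(\zeta),\qquad X_n=\sum_a\ell_{a,n}\,e_{a,a+n}.$$
The algebra $\mathcal A=\mathcal A_{q,p}(\widehat{\mathfrak{gl}}_N)$ is defined by
$$R_{12}(\zeta_1/\zeta_2)L_1(\zeta_1)L_2(\zeta_2)=L_2(\zeta_2)L_1(\zeta_1)R^*_{12}(\zeta_1/\zeta_2),\tag{5}$$
with $(1-x)^{-1}$ expanded in powers of $x$.

Powers of $t$ may be cancelled from relations. This is automatic for a numerical $p\ne0$, and it is implicit in the passage to $p=0$ in [F1, §4]. Precisely, $\mathcal A$ is the quotient of $\mathcal U$ by the smallest closed ideal that contains the coefficients of (5) and gives a quotient without $t$-torsion.

Modulo any power of $t$, each homogeneous component of $L_1(\zeta_1)\cdots L_k(\zeta_k)$ is a Laurent polynomial in the $\zeta_i$. This justifies the specializations and the cancellation of scalar series below.

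Define
$$\operatorname{qdet}L(z)=D(\zeta)=\sum_{\sigma\in\mathfrak S_N}\operatorname{sgn}(\sigma)\,L_{1\sigma(1)}(\zeta)L_{2\sigma(2)}(\zeta/v)\cdots L_{N\sigma(N)}(\zeta v^{1-N})=\sum_{n\in N\mathbb Z}d_n\,u_n(\zeta).$$

**Theorem.** *Let $A$ be the antisymmetrizer on $V^{\otimes N}$.*

**(a)** *We have*
$$L_1(\zeta)\cdots L_N(\zeta v^{1-N})\,A=D(\zeta)\,A,\qquad D(\zeta)=\operatorname{tr}_{1\dots N}\big(L_1(\zeta)\cdots L_N(\zeta v^{1-N})A\big).$$

**(b)** *The coefficients $d_n$ are central in $\mathcal A$.*

**(c)** *For generic parameters they generate the center. Precisely, if $q$ and $q^c$ are algebraically independent over $\mathbb Q$, then every central element has the form $\sum_{j\ge0}t^jf_j$, where each $f_j$ is a complex polynomial in the $d_n$.*

As in [FIR], "generic" means that the parameters obey no algebraic relation. Parts (a) and (b) hold for all $0<|q|<1$ and all $c$.

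## 3. Proof of (a) and (b)

Let $\epsilon=\sum_\sigma\operatorname{sgn}(\sigma)\,e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(N)}$. Since $A$ is a rank-one projector onto $\mathbb C\epsilon$, part (a) is the following lemma.

**Lemma 1.** $L_1(\zeta)\cdots L_N(\zeta v^{1-N})\,\epsilon=D(\zeta)\,\epsilon$.

*Proof.* At $t=0$ we have $s_{ij}=0$ unless $i\equiv0$ or $j\equiv0$. So $S(v)|_{t=0}$ preserves each space $\langle e_a\otimes e_b,\,e_b\otimes e_a\rangle$. It is nonzero there, since its diagonal entries are $(1+q^2)/(1-q^2)$ or $v^j/(1-q^2)$. By (S3) it is therefore injective on symmetric tensors. Hence the restriction of $R(v)$ to symmetric tensors has a left inverse, both for formal $t$ and for small numerical $t$.

Put $\zeta_1=\zeta$ and $\zeta_2=\zeta/v$ in (5), and multiply on the right by $1-P$. The right side vanishes by (S3). Using (S3) and the left inverse on the left side, we get
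$$(1+P)\,L_1(\zeta)L_2(\zeta/v)\,(1-P)=0.$$
So $L_1\cdots L_N\,\epsilon$ is antisymmetric in every pair of adjacent factors, and is therefore a multiple of $\epsilon$. Its coefficient of $e_1\otimes\cdots\otimes e_N$ is $D(\zeta)$. ∎

Now add a copy of $V$ labelled $0$, and put
$$T(\zeta)=R_{10}(\zeta)R_{20}(\zeta/v)\cdots R_{N0}(\zeta v^{1-N}).$$

**Lemma 2.** *$T(\zeta)$ acts on $\epsilon\otimes V$ as the scalar $C\,\dfrac{1-q^2x}{1-x}$, where $C\neq0$ depends on neither $\zeta$ nor $t$.*

*Proof.* It suffices to treat small numerical $t\ne0$. By the Yang–Baxter equation, $L_1(\zeta)=S_{10}(\zeta)$ satisfies (5) with $R^*=R$. The proof of Lemma 1 then shows that
$$S_{10}(\zeta)S_{20}(\zeta/v)\cdots S_{N0}(\zeta v^{1-N})$$
preserves $\epsilon\otimes V$. By (S1), the induced operator on $V$ commutes with $g$ and $h$, so it is a scalar $m$. Again by (S1), $m$ is a function of $x$, and $m(px)=q^{-2}m(x)$.

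By (S2), $m$ has at most simple poles, located at $x\in q^{2j}p^{\mathbb Z}$ for $0\le j<N$. For $j\ge1$, the residue at $\zeta=v^j$ contains the adjacent factors
$$S_{j0}(v)\,P_{j+1,0}=P_{j+1,0}\,S_{j,j+1}(v).$$
The factor $S_{j,j+1}(v)$ commutes with all the factors to its right, and it kills $\epsilon$ by (S3). So only the poles at $x\in p^{\mathbb Z}$ remain.

Thus $m(x)\Theta_p(x)/\Theta_p(q^2x)$ is an elliptic function on $\mathbb C^\times/p^{\mathbb Z}$ with at most one simple pole. It is therefore constant.

Summing geometric progressions in (3) gives, up to terms independent of $x$,
$$\sum_{j=0}^{N-1}\log\nu(q^{-2j}x)=\sum_{k\ge1}\frac{p^k\big((q^2x)^k+(q^2x)^{-k}-x^k-x^{-k}\big)}{k(1-p^k)}=\log\frac{(1-q^2x)\,\Theta_p(x)}{(1-x)\,\Theta_p(q^2x)}.$$
This proves the stated formula with a factor $C=C(t)$, which is holomorphic near $t=0$.

Finally, let $T'=R_{0N}(v^{N-1}/\zeta)\cdots R_{01}(1/\zeta)$. By (4), $T(\zeta)T'$ is a nonzero scalar independent of $t$. By (S1), $T'$ is obtained from $T(v^{N-1}/\zeta)$ by conjugating with $J^{\otimes(N+1)}$ and reversing the factors $1,\dots,N$. Both operations preserve $\epsilon\otimes V$. Hence $C(t)^2$ is a nonzero constant, and so $C(t)$ is constant. ∎

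*Proof of (b).* Write $L_j=L_j(\zeta v^{1-j})$ for $1\le j\le N$. Applying (5) $N$ times gives
$$T(\zeta/\xi)\,L_1\cdots L_N\,L_0(\xi)=L_0(\xi)\,L_1\cdots L_N\,T^*(\zeta/\xi).$$
Restrict this identity to $\epsilon\otimes V$. By Lemma 2, $T$ and $T^*$ act there by the same invertible scalar. Lemma 1 then gives $D(\zeta)L_0(\xi)=L_0(\xi)D(\zeta)$. ∎

The matrix identities used in this section extend to generic numerical $p$ and $p^*$ by analytic continuation. So the same proof applies to numerical nomes whenever the products and specializations of $L$ are defined.

## 4. Proof of (c)

Let $B=\mathcal A/t\mathcal A$. We show that $B$ degenerates to a polynomial ring at $v=1$, compute the Poisson center of that ring, and lift the answer.

Put $K=\mathbb Q(\gamma)$ and $\hbar=v-1$. By hypothesis, $\hbar$ is transcendental over $K$. Let $\mathcal O=K[[\hbar]]$. Since $K$ is countable and $K((\hbar))$ has the cardinality of the continuum, the inclusion $K(\hbar)\subset\mathbb C$ extends to a field embedding of $K((\hbar))$. We use it to regard $\mathcal O$ as a subring of $\mathbb C$. No continuity of this embedding is needed.

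### Two facts about $R$

We have $1-q^2=-N\hbar+O(\hbar^2)$. By (2), the $\zeta^0$ term of $(1-q^2)S$ is $\sum_a\sum_{j=0}^{N-1}v^j\,e_{aa}\otimes e_{a+j,a+j}$. By (3), $\nu\equiv1\pmod\hbar$. Hence the coefficients of $R$ and $R^*$ lie in $\mathcal O$, and
$$R\equiv R^*\equiv1\pmod\hbar.\tag{6}$$

Let $\mathcal R$ be the ring of series $\sum_{l\in\mathbb Z}t^{|l|}\zeta^lC_l$, where $C_l\in\mathfrak g_l\otimes\mathfrak g_{-l}$ has entries in $\mathcal O[[t]]$. The terms with $m=0$ in (2) contribute to $S$ the series
$$\Omega(\zeta)=\sum_{l\ge0}\zeta^l\sum_ae_{a,a+l}\otimes e_{a+l,a}.$$
By (2) and (3), both $(1-q^2)(S-\Omega)$ and $\nu$ lie in $\mathcal R$. Since $(1-x^k)\Omega$ is a polynomial in $\zeta$ of degree less than $Nk$, (3) also gives $(\nu-1)\Omega\in\mathcal R$. Therefore
$$R,\ R^*\in(1-q^2)\,\Omega+\mathcal R.\tag{7}$$
In particular, $R=\sum_lR_l\,u_l(\zeta)$ and $R^*=\sum_lR^*_l\,u_l(\zeta)$, where $R_l$ and $R_l^*$ have entries in $\mathcal O[[t]]$.

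### A basis of $B$

Order the generators arbitrarily, and give $\ell_{a,n}$ the weight $|n|+1$. Let $B_w\subset B$ be the $\mathcal O$-span of the finitely many monomials of weight at most $w$.

**Lemma 3.** *The ordered monomials form a $\mathbb C$-basis of $B$. Those of weight at most $w$ form an $\mathcal O$-basis of $B_w$.*

*Proof. Spanning.* For $m\le n$, take the coefficient of $\zeta_1^m\zeta_2^n$ in (5) and divide by $t^{m_-+n_-}$. With superscripts marking tensor factors, the result is
$$\sum_lt^{\delta}\big(R_l\,X^{(1)}_{m-l}X^{(2)}_{n+l}-X^{(2)}_{n+l}X^{(1)}_{m-l}\,R^*_l\big)=0,\tag{8}$$
where
$$\delta=l_-+(m-l)_-+(n+l)_--m_--n_-.$$
We have $\delta\ge0$. For $l\ge0$ this is convexity of $n\mapsto n_-$. For $l<0$ it follows from $m_-\le l_-+(m-l)_-$ and $n_-\le(n+l)_-$.

In $B$ only the terms with $\delta=0$ survive. Since $|n|=n+2n_-$, they satisfy $|m-l|+|n+l|\le|m|+|n|$. By (6), reordering a monomial of weight at most $w$ therefore changes it by an element of $\hbar B_w$. Nakayama's lemma shows that the ordered monomials of weight at most $w$ span $B_w$.

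*Independence.* We construct functionals that separate the ordered monomials, by averaging over a symmetric group.

Fix an ordered monomial $\mu$, of length $k$ and with mode sum $e$. Consider functions $\phi$ from monomials to $\mathcal O[[t]]$ that vanish outside this length and mode sum. Encode $\phi$ by the series $F=\phi\big(L_1(\zeta_1)\cdots L_k(\zeta_k)\big)$. These series form the module
$$M=\Big\{\sum_{n_1+\dots+n_k=e}F_{\mathbf n}\,u_{n_1}(\zeta_1)\cdots u_{n_k}(\zeta_k)\ :\ F_{\mathbf n}\in\mathfrak g_{n_1}\otimes\cdots\otimes\mathfrak g_{n_k}\text{ with entries in }\mathcal O[[t]]\Big\}.$$
It is $\hbar$-adically closed in the algebra $M'$ of $N^k\times N^k$ matrices over $K(\zeta_1,\dots,\zeta_k)[[t,\hbar]]$.

Let $\pi_i$ be the automorphism of $M'$ that exchanges both the tensor factors $i,i+1$ and the variables $\zeta_i,\zeta_{i+1}$. Write $R_{ij}=R_{ij}(\zeta_i/\zeta_j)$, and define operators on $M'$ by
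$$\partial_iF=R_{i,i+1}F-(\pi_iF)R^*_{i,i+1},\qquad \sigma_iF=R_{i,i+1}^{-1}(\pi_iF)R^*_{i,i+1}.$$

Suppose $F\in M$ is killed by every $\partial_i$. Then the ideal $\{y\in\mathcal U:\phi(\mathcal Uy\,\mathcal U)=0\}$ contains the coefficients of (5). It is closed and stable under division by $t$. So $\phi$ descends to a $\mathbb C[[t]]$-linear map $\mathcal A\to\mathbb C[[t]]$.

To find such $F$ we use two observations.

(i) *The $\sigma_i$ define an action of $\mathfrak S_k$ on $M'$.* Indeed, $\sigma_i^2=1$ by (4), and the braid relations follow from the Yang–Baxter equations for $R$ and $R^*$.

(ii) *The $\partial_i$ preserve $M$.* Take $i=1$ for notation. Since $t^{|l|}(\zeta_1/\zeta_2)^l=u_l(\zeta_1)u_{-l}(\zeta_2)$, multiplication on either side by an element of $\mathcal R$ preserves $M$. By (7), it remains to treat $\Omega$. Let $F=\zeta_1^m\zeta_2^n\,e_{ab}\otimes e_{a'b'}$ with $m\equiv b-a$ and $n\equiv b'-a'$. Then
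$$\Omega_{12}F-(\pi_1F)\Omega_{12}=e_{a'b}\otimes e_{ab'}\Big(\sum_{l\ge m}-\sum_{l\ge n}\Big)\zeta_1^l\zeta_2^{m+n-l}\qquad(l\equiv b-a').$$
Only $l$ between $m$ and $n$ occur. For these, convexity gives $l_-+(m+n-l)_-\le m_-+n_-$, which proves (ii).

Write each element of $\mathfrak S_k$ as a word in the simple transpositions. Let $\Sigma$ be the average of these words evaluated at the $\sigma_i$. Let $\Pi$ be their average evaluated at the operators $1-\partial_i$.

By (i), $\Sigma$ is a projector and $\partial_i\Sigma=0$, so $\Pi\Sigma=\Sigma$. By (ii), $\Pi$ preserves $M$. By (6), both $\Pi$ and $\Sigma$ reduce modulo $\hbar$ to ordinary symmetrization.

Thus $\Delta=\Pi-\Sigma$ is divisible by $\hbar$, and $\Delta\Sigma=0$. It follows that
$$(\Pi-1)\Pi^j=(\Pi-1)\Delta^j,\qquad \partial_i\Pi^j=\partial_i\Delta^j,$$
and both are divisible by $\hbar^j$. So for every $F\in M$, the sequence $\Pi^jF$ converges in $M$. Its limit is killed by all $\partial_i$ and is congruent modulo $\hbar$ to the symmetrization of $F$.

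Apply this to the indicator function of $\mu$. We obtain a functional $\phi_\mu$ on $\mathcal A$. Modulo $\hbar$, it takes a positive rational value on $\mu$ and vanishes on every other ordered monomial. So for any finite set of ordered monomials, the matrix $\big(\phi_\mu(\mu')|_{t=0}\big)$ is invertible over $\mathcal O$. This proves their independence in $B$. ∎

### The Poisson center

Let $B_{\mathcal O}=\bigcup_wB_w$. By Lemma 3 and (8), $\mathcal P=B_{\mathcal O}/\hbar B_{\mathcal O}$ is the commutative polynomial ring $K[\ell_{a,n}]$. It carries the Poisson bracket induced by $\hbar^{-1}[\ ,\ ]$.

Modulo $t$, the element $d_n$ involves only monomials whose modes have a common sign. So it is an $\mathcal O$-combination of monomials of weight exactly $N+|n|$. Denote its image in $\mathcal P$ by $\bar d_n$.

**Lemma 4.** *If $f\in\mathcal P$ Poisson-commutes with $\mathcal P$, then $f$ is a polynomial in the $\bar d_n$.*

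*Proof.* Choose $w$ so that $f$ involves only modes $|m|\le w$. Let $\Lambda$ be the commutative $K$-algebra with basis $u_m$, $|m|\le w$. Its product is $u_lu_m=u_{l+m}$ if $lm\ge0$ and $|l+m|\le w$, and zero otherwise.

We regard $f$ as a polynomial function of $X=\sum X_mu_m$ on the finite-dimensional algebra
$$E=\bigoplus_{|m|\le w}\mathfrak g_mu_m\subset\operatorname{Mat}_N(\Lambda).$$
Note that $\det X=\sum\bar d_mu_m$. For $Y\in E$, let $\nabla_Yf$ be the derivative of $f$ along the vector field $X\mapsto YX$. We claim that $\nabla_Yf=0$ whenever $Y$ is traceless.

Let $r_l$ and $r_l^*$ be the coefficients of $\hbar$ in $R_l$ and $R_l^*$ at $t=0$. For $n\ge|m|$, the condition $\delta=0$ in (8) says that $l$ lies between $0$ and $m$, inclusive. Summing over these $l$, we get
$$\{X_m^{(1)},X_n^{(2)}\}=\sum_l\big(X^{(1)}_{m-l}X^{(2)}_{n+l}\,r_l^*-r_l\,X^{(1)}_{m-l}X^{(2)}_{n+l}\big).$$
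By the chain rule, for $n>2w$,
$$0=\{f,X_n\}=\sum_{|l|\le w}\big(X_{n+l}\,\rho_l-\lambda_l\,X_{n+l}\big).$$
Here $\lambda_l=\sum_\alpha(\nabla_{Y_\alpha u_l}f)\,Z_\alpha$ if $r_l=\sum_\alpha Y_\alpha\otimes Z_\alpha$. The matrix $\rho_l$ is defined in the same way from $r_l^*$ and right multiplication.

The matrices $\lambda_l,\rho_l$ do not depend on $n$ and involve only modes $|m|\le w$. The nonzero entries of the $X_{n+l}$ are therefore new independent variables. So $W\rho_l=\lambda_lW$ for all $W\in\mathfrak g_{n+l}$. Varying $n$, this holds for every matrix $W$, so $\lambda_l$ is a scalar matrix. Pairing it with a traceless matrix $Z$ gives
$$\nabla_{Yu_l}f=0\qquad\text{for }Y=\operatorname{tr}_2\big(r_l(1\otimes Z)\big).$$

By (2), up to adding a multiple of the identity,
$$r_l=\begin{cases}-N\sum_ae_{a,a+l}\otimes e_{a+l,a},&l>0,\\[2pt] \sum_a\sum_{j=0}^{N-1}j\,e_{aa}\otimes e_{a+j,a+j},&l=0,\\[2pt] N\sum_ae_{a,a+l}\otimes e_{a+l-1,a-1},&l<0.\end{cases}$$
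Every traceless $Y\in\mathfrak g_l$ arises from some traceless $Z$. This is immediate for $l\ne0$. For $l=0$, the choice $Z=e_{bb}-e_{b-1,b-1}$ gives $Y=1-Ne_{bb}$, and these span the traceless diagonal matrices. The claim follows.

Extend scalars to $\overline K$, and let $G$ be the group of elements of $E$ with determinant $1$. It is connected, because it is the image of the irreducible variety $E^\times$ under
$$X\mapsto X\operatorname{diag}(\det X,1,\dots,1)^{-1}.$$
Its Lie algebra consists of traceless elements, so $f$ is invariant under left multiplication by $G$. Hence
$$f(X)=f\big(\operatorname{diag}(\det X,1,\dots,1)\big)$$
on $E^\times$, and so on all of $E$. The right side is a polynomial over $K$ in the $\bar d_m$. ∎

### Lifting

Let $Z_w$ be the set of central elements of $B$ lying in $B_w$. Let $Z_w'$ be the $\mathcal O$-span of the monomials in the $d_n$ of weight at most $w$. By (b), $Z'_w\subset Z_w$.

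By Lemma 4, an element of $Z_w$ reduces modulo $\hbar$ to a polynomial in the $\bar d_n$. Since the $\bar d_n$ are homogeneous, this polynomial may be taken of weight at most $w$. Lemma 3 then gives $Z_w=Z_w'+\hbar Z_w$. By Nakayama's lemma, $Z_w=Z_w'$.

In the basis of Lemma 3, centrality is a system of linear equations with coefficients in $\mathcal O$. So the $Z_w$ span the center of $B$ over $\mathbb C$, and this center is generated by the $d_n$.

Now let $y\in\mathcal A$ be central. Then $y=f_0+ty_1$, where $f_0$ is a polynomial in the $d_n$. Since $\mathcal A$ has no $t$-torsion, $y_1$ is central too. Iterating gives $y=\sum_jt^jf_j$. This proves (c). ∎

**Remark.** If one wants $L$ to be invertible, one adjoins $d_0^{-1}$ and completes again. Since $\bar d_0\ne0$ in the domain $\mathcal P$, the element $d_0$ is not a zero divisor in $B$. So the center of $B[d_0^{-1}]$ is generated by the $d_n$ and $d_0^{-1}$, and the last paragraph of the proof applies unchanged.
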